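\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title{Prescribing the Gromov widths of cohomologous symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every even dimension $\geq 6$, any finite set of positive numbers is the set of Gromov widths of some cohomologous symplectic forms on a closed simply-connected manifold. The forms have the same first Chern class and are deformation equivalent up to diffeomorphism. This strengthens Ning's answer to McDuff-Salamon's Problem 46, which gives two forms with different widths and different Chern classes. We also find a single $6$-manifold on which the number of widths in a cohomology class is unbounded. The widths are computed by applying Guth's embedding lemma to flat sphere bundles inside irrational ruled surfaces, and the cohomology classes are matched by unipotent automorphisms of the cubic form of a rational threefold.
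\end{abstract}

\section{Introduction}

Write $B^{2n}(c)\subseteq\RR^{2n}$ for the standard open ball of \emph{capacity} $c$, that is, of radius $\sqrt{c/\pi}$. The Gromov width $w_G(M,\Omega)$ of a symplectic $2n$-manifold is the supremum of those $c$ for which $B^{2n}(c)$ embeds symplectically into $(M,\Omega)$. Problem 46 of \cite{MSbook} asks whether cohomologous symplectic forms on a closed manifold can have different Gromov widths.

Ning \cite{Ning} showed that they can in dimension $\geq 6$. Following Ruan's construction \cite{Ruan} of deformation inequivalent forms, he compares two product forms on $(\CC\PP^2\#k\overline{\CC\PP^2})\times S^2$, one coming from the rational surface and one from an exotic copy of it. His two forms have different first Chern classes, so algebraic topology already tells them apart. This leaves the following question.

\begin{problem}\label{prob}
Which sets of Gromov widths occur in one cohomology class? Can the widths still differ if the forms have the same first Chern class, or are deformation equivalent?
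\end{problem}

As in \cite{Ruan}, we call two symplectic forms {\bf deformation equivalent} if a path of symplectic forms joins one of them to the pullback of the other by a diffeomorphism. We call them {\bf homotopic} if a path of nondegenerate $2$-forms joins them, with no diffeomorphism allowed. Homotopic forms have the same Chern classes. Our main result is that every finite set occurs, even with both restrictions imposed.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and let $w_1,\dots,w_N$ be positive real numbers. There is a closed simply-connected $2n$-manifold $M$ with cohomologous symplectic forms $\Omega_1,\dots,\Omega_N$ such that
\[w_G(M,\Omega_j)=w_j\qquad(1\leq j\leq N).\]
The forms are pairwise homotopic and pairwise deformation equivalent. In particular, they have the same first Chern class.
\end{theorem}

In Section \ref{sec:six} we construct rational projective threefolds $M_1,M_2,\dots$ with $b_2(M_\ell)=2\ell+19$. One can take $M=M_\ell\times(S^2)^{n-3}$ in Theorem \ref{thm:main} for any $\ell\geq N$ with $\ell>\max w_j/\min w_j$. If the widths only have to be prescribed approximately, the manifold need not depend on $N$.

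\begin{theorem}\label{thm:fixed}
Let $w_1,\dots,w_N$ and $\delta$ be positive real numbers.
\begin{enumerate}
\item If $\ell>\max w_j/\min w_j$, then $M_\ell$ admits cohomologous, homotopic and deformation equivalent symplectic forms $\Omega_j$ with $|w_G(M_\ell,\Omega_j)-w_j|<\delta$ for all $j$.
\item With no condition on the $w_j$, the manifold $M_1$ admits cohomologous and deformation equivalent symplectic forms $\Omega_j$ with $|w_G(M_1,\Omega_j)-w_j|<\delta$ for all $j$.
\end{enumerate}
\end{theorem}

Thus the one manifold $M_2$ carries, for every $N$, cohomologous forms with equal first Chern classes and $N$ different widths. Our method also applies to the manifolds considered by Ning. There it gives an unbounded ratio of widths on a fixed manifold, again with equal Chern classes.

\begin{theorem}\label{thm:product}
For every $k\geq 10$ and $\Lambda>0$, the manifold $(\CC\PP^2\#k\overline{\CC\PP^2})\times S^2$ admits cohomologous and homotopic symplectic forms $\Omega,\Omega'$ with $w_G(\Omega')>\Lambda\, w_G(\Omega)$.
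\end{theorem}

We keep two ingredients of \cite{Ning}: the upper bound from a uniruled class, and the use of Jupp's classification to move cohomology classes. The lower bound is different. Ning multiplies a $4$-dimensional ball by a disc, so his balls are limited by the volume of a $4$-manifold. Our balls can be arbitrarily large compared with that volume. They come from Guth's extension \cite{Guth} of an embedding of Polterovich, which we apply to flat bundles over a punctured torus. A handle in the base of a fibration is also the source of flexibility in the recent work \cite{OpenAI} on higher-dimensional ball packings, although we use no result from it.

Other invariants have been used to separate cohomologous forms. Ionel and Parker \cite{IP} found infinitely many deformation inequivalent ones with the same Chern class, using Gromov invariants. McDuff \cite{McDuff87} and, in the simply-connected case, Smith and Ward \cite{SW} found cohomologous forms that are joined by a path of symplectic forms but are not isotopic. The forms in these last two works are pullbacks of one another, so their widths agree.

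We do not settle three related questions: whether the widths can differ in dimension $4$, whether one class on a closed manifold can carry infinitely many widths, and whether the widths can differ for cohomologous forms joined by a path of symplectic forms without applying a diffeomorphism.

\section{Dimension $4$}

Throughout, $D(a)$ is the open disc of area $a$, and $S^2(a)$ and $T^2(a)$ are the sphere and the torus of area $a$. The arrow $\hookrightarrow$ denotes a symplectic embedding.

\subsection{Uniruled classes}

A nonzero class $A\in H_2(M;\ZZ)$ is {\bf uniruled} if some genus zero Gromov-Witten invariant in class $A$ with a point insertion is nonzero. In dimensions $4$ and $6$ the semipositive theory is enough. In higher dimensions we use the general invariants, as in \cite{FO}.

\begin{theorem}[\cite{Gromov}; see \cite{Lu} for the general case]\label{thm:gromov}
If $A$ is a uniruled class of a closed symplectic manifold $(M,\Omega)$, then $w_G(M,\Omega)\leq\Omega(A)$.
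\end{theorem}

We will find uniruled classes by the following standard observation.

\begin{lemma}\label{lem:fiber}
Let $\rho:V\to B$ be a surjective morphism of projective varieties, with $V$ smooth and general fiber $\CC\PP^1$. The class $A$ of this fiber is uniruled for every symplectic form joined to a K\"ahler form by a path of symplectic forms.
\end{lemma}

\begin{proof}
By deformation invariance we may use the complex structure of $V$. The pullback of an ample class of $B$ vanishes on $A$, so $\rho$ contracts every stable map in class $A$. Hence the only genus zero stable map in class $A$ through a general point is the fiber through that point. Its normal bundle is trivial, so it is regular, and the invariant with one point insertion equals $1$.
\end{proof}

\subsection{Guth's embedding and flat bundles}

\begin{theorem}[{\cite[Main Lemma]{Guth}}]\label{thm:guth}
Let $\Sigma$ be a connected surface of positive genus with an area form. For every $c>0$ there is $\lambda>0$ such that $B^4(c)\hookrightarrow\Sigma\times D(\lambda)$.
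\end{theorem}

Guth states this for a surface of genus one with one boundary component and area $1$. The form above follows by passing to a subsurface and rescaling.

\begin{definition}
Let $\Sigma$ and $S$ be surfaces with area forms, and let $\pi_1(\Sigma)$ act on $S$ by symplectomorphisms. The quotient $P=(\widetilde\Sigma\times S)/\pi_1(\Sigma)$, with the form induced by the product form, is a {\bf flat $S$-bundle} over $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:flat}
Let $P$ be a flat $S$-bundle over a connected surface $\Sigma$ of positive genus. For every $c>0$ there is $\lambda>0$ such that $B^4(c)\times S\hookrightarrow P\times D(\lambda)$.
\end{lemma}

\begin{proof}
Let $(\psi_1,\psi_2):B^4(c)\hookrightarrow\Sigma\times D(\lambda)$ be given by Theorem \ref{thm:guth}, and lift $\psi_1$ to a map $\widetilde\psi_1$ into the universal cover $\widetilde\Sigma$. The map
\[(b,z)\longmapsto\big([\widetilde\psi_1(b),z],\,\psi_2(b)\big)\]
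is symplectic. The image of $(b,z)$ determines $(\psi_1(b),\psi_2(b))$, hence $b$, and then $z$. So the map is injective.
\end{proof}

\subsection{Balls in stabilized ruled surfaces}

The next proposition is the lower bound behind Theorem \ref{thm:main}. It holds however small the volume of $X$ is.

\begin{proposition}\label{prop:lower}
Let $C$ be an elliptic curve and $X$ a blowup of $C\times\CC\PP^1$ at finitely many points. Let $\omega$ be joined to a K\"ahler form on $X$ by a path of symplectic forms, and put $t=\omega(A)$, where $A=[\mathrm{pt}\times\CC\PP^1]$. Then $B^6(t)\hookrightarrow(X,\omega)\times D(\lambda)$ for some $\lambda>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fiber} and the adjunction formula, $A$ is represented by an embedded $\omega$-symplectic sphere of self-intersection zero. By McDuff's structure theorem (\cite{McDuff90}; see also \cite{Wendl}), this sphere is a fiber of a Lefschetz fibration $\pi$ on $X$ whose regular fibers are symplectic. Since $b_1(X)=2$, the base is a torus $\RR^2/\ZZ^2$. We will make $\pi$ flat over a punctured torus.

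Choose coordinates $(x,y)$ on the base such that $\sigma=dx\wedge dy$ satisfies $\omega\wedge\pi^*\sigma>0$ on the regular fibers, and such that for some small $\eta>0$ the closure of
\[U_\eta=\{|x|<\eta\}\cup\{|y|<\eta\}\]
contains no critical value. Fix $\delta>0$ so small that $\omega'=\omega-\delta\pi^*\sigma$ is symplectic and defines the same orientation as $\omega$.

Let $\chi$ be a smooth nondecreasing self-map of $[-\frac12,\frac12]$ which vanishes on $[-\frac\eta2,\frac\eta2]$ and is the identity outside $(-\eta,\eta)$. For $s\in[0,1]$ put
\[\chi_s=(1-s)\,\mathrm{id}+s\chi,\qquad r_s(x,y)=(\chi_s(x),\chi_s(y)).\]
The self-maps $r_s$ of the torus have nonnegative Jacobian, send $U_\eta$ into itself, and are the identity outside $U_\eta$. Choose a connection over the regular values. Parallel transport along the paths $s\mapsto r_s(x,y)$ gives a smooth homotopy $\widetilde r_s:X\to X$ covering $r_s$, with $\widetilde r_0=\mathrm{id}$. Each $\widetilde r_s$ is the identity outside $\pi^{-1}(U_\eta)$ and maps regular fibers to regular fibers by orientation-preserving diffeomorphisms. Set
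\[\omega_s=\widetilde r_s^{\,*}\omega'+\delta\pi^*\sigma.\]
These closed forms are cohomologous to $\omega_0=\omega$, and they agree with $\omega$ near the singular fibers. On the regular fibers,
\[\omega_s^2=\widetilde r_s^{\,*}(\omega'^{\,2})+2\delta\,\widetilde r_s^{\,*}\omega'\wedge\pi^*\sigma.\]
The first term is nonnegative, because $r_s$ has nonnegative Jacobian. The second is positive, because $\omega'$ is positive on the fibers. So every $\omega_s$ is symplectic, and $(X,\omega)\cong(X,\omega_1)$ by Moser's theorem.

On the punctured torus $U=U_{\eta/2}$ the map $r_1$ has rank at most one. Hence over $U$ the closed form $\kappa=\widetilde r_1^{\,*}\omega'$ satisfies $\kappa^2=0$ and is nondegenerate on the fibers. Its kernel is therefore an integrable connection whose holonomy preserves $\kappa$. It follows that $(\pi^{-1}(U),\kappa+\delta\pi^*\sigma)$ is a flat $S^2(t)$-bundle over $(U,\delta\sigma)$. Lemma \ref{lem:flat} now gives
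\[B^6(t)\subseteq B^4(t)\times D(t)\hookrightarrow B^4(t)\times S^2(t)\hookrightarrow(X,\omega)\times D(\lambda).\qedhere\]
\end{proof}

\subsection{Packings of $T^2\times D$}

We also need to blow up balls whose capacities are much larger than the area of the torus, and to use up nearly all of the volume. Wrapping prisms around the torus does this; compare \cite{Schlenk,LMS}.

\begin{definition}
A triple $(\tau,t,m)$ with $\tau,t>0$ and $m\in\RR_{>0}^\ell$ is {\bf admissible} if
\[\sum_{i=1}^\ell\Big(\frac{m_i^2}{\tau}+m_i\Big)<\frac t2.\]
\end{definition}

\begin{lemma}\label{lem:packing}
If $(\tau,t,m)$ is admissible, then $T^2(\tau)\times D(t/2)$ contains $2\ell$ disjoint symplectically embedded closed balls, two of capacity $m_i$ for each $i$.
\end{lemma}

\begin{proof}
For $a>0$ let $Q(a)=\{0<x_1,x_2<a,\ 0<y_1,y_2<1\}$, with the form $dx_1\wedge dy_1+dx_2\wedge dy_2$. The hyperplane $x_1+x_2=a$ cuts $Q(a)$ into two symplectomorphic prisms. Each prism contains a closed ball of any capacity less than $a$ (\cite{Traynor,Schlenk}).

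Write $T^2(\tau)=\RR/\tau\ZZ\times\RR/\ZZ$ and consider the symplectic map
\[Q(a)\to T^2(\tau)\times\RR^2,\qquad (x_1,y_1,x_2,y_2)\mapsto\Big(x_1,\ y_1-\frac a\tau y_2,\ x_2+\frac a\tau x_1,\ y_2\Big).\]
Suppose two points have the same image. Their $y_2$-coordinates agree, and hence so do their $y_1$-coordinates. Their $x_1$-coordinates differ by $j\tau$ for some $j\in\ZZ$, so their $x_2$-coordinates differ by $-ja$. This forces $j=0$, and the map is injective. Its last two coordinates lie in $(0,a+a^2/\tau)\times(0,1)$.

Apply this with $a$ slightly larger than each $m_i$, and place the $\ell$ rectangles side by side. They form a rectangle of area less than $t/2$, which embeds in $D(t/2)$.
\end{proof}

\section{Dimension $6$}\label{sec:six}

\subsection{The threefolds $M_\ell$}

The cohomology ring of an irrational ruled surface, or of its product with $S^2$, determines the fiber class. To free this class we kill the fundamental group by a Kummer-type quotient.

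Fix an elliptic curve $C$. The involution $(w,z)\mapsto(-w,-z)$ of $C\times\CC\PP^1$ has $8$ fixed points. Let $X_\ell$ be the blowup of $C\times\CC\PP^1$ along $2\ell$ free orbits, which we group into $\ell$ sets of four points. The involution lifts to $X_\ell$. Together with $u\mapsto-u$ it defines an involution $\iota$ of $X_\ell\times\CC\PP^1$ with $16$ fixed points, at each of which $d\iota=-1$. Let $Y$ be the blowup of $X_\ell\times\CC\PP^1$ at these points. The fixed locus of $\iota$ on $Y$ consists of the $16$ exceptional planes, so
\[M_\ell:=Y/\iota\]
is a smooth projective threefold. Denote the branched double cover by $p:Y\to M_\ell$.

\begin{lemma}\label{lem:topology}
The threefold $M_\ell$ is rational. It is simply-connected and has torsion-free homology.
\end{lemma}

\begin{proof}
Let $x,y$ be Weierstrass coordinates on $C$. Then $\iota$ acts on the function field of $Y$ by $(x,y,z,u)\mapsto(x,-y,-z,-u)$, with fixed field $\CC(x,yz,yu)$. So $M_\ell$ is rational. The fundamental group and the torsion of $H^3(\,\cdot\,;\ZZ)$ are birational invariants of smooth projective varieties (see \cite{AM} for the latter), so both are trivial. Poincar\'e duality and universal coefficients then exclude torsion in every degree.
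\end{proof}

Let $\alpha,\beta\in H^2(X_\ell;\ZZ)$ be the pullbacks of the positive generators of $H^2(C;\ZZ)$ and $H^2(\CC\PP^1;\ZZ)$. Let $e_i$ be Poincar\'e dual to the sum of the four exceptional spheres in the $i$-th set. Then
\[\alpha\cdot\beta=1,\qquad e_i^2=-4,\qquad c_1(X_\ell)=2\beta-\sum_{i=1}^\ell e_i,\]
and all other products among $\alpha,\beta,e_1,\dots,e_\ell$ vanish. These classes lie in the invariant subspace $W=H^2(X_\ell;\QQ)^\iota$, which has dimension $2\ell+2$.

Let $\gamma\in H^2(Y;\ZZ)$ be the pullback of the positive generator of the last factor $\CC\PP^1$, and let $f_1,\dots,f_{16}$ be dual to the exceptional planes. We use $p^*$ to identify
\[H^2(M_\ell;\QQ)=H^2(Y;\QQ)^\iota=W\oplus\QQ\gamma\oplus\bigoplus_{r=1}^{16}\QQ f_r.\]
For $\xi\in W$ we have
\begin{equation}\label{eq:cubic}
\int_{M_\ell}\Big(\xi+\lambda\gamma+\sum_r a_rf_r\Big)^3=\frac12\Big(3\lambda\,\xi\cdot\xi+\sum_r a_r^3\Big).
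\end{equation}
The ramification formula gives
\begin{equation}\label{eq:c1}
c_1(M_\ell)=c_1(Y)+\sum_rf_r=c_1(X_\ell)+2\gamma-\sum_r f_r.
\end{equation}
We also claim that
\begin{equation}\label{eq:p1}
\int_{M_\ell}p_1(M_\ell)\,\xi=0\qquad\text{for all }\xi\in W.
\end{equation}
Indeed, a multiple of $\xi$ is dual in $Y$ to $S\times\CC\PP^1$ for some surface $S\subseteq X_\ell$ missing the fixed points. Near this submanifold $p$ is a local diffeomorphism, so $p^*p_1(M_\ell)$ restricts to it as $p_1(X_\ell\times\CC\PP^1)$ does. The latter class is pulled back from $H^4(X_\ell)$, so it vanishes on $S\times\CC\PP^1$.

\subsection{Symplectic forms of known width}

Put
\[\xi(\tau,t,m)=\tau\alpha+t\beta-\sum_{i=1}^\ell m_ie_i.\]

\begin{proposition}\label{prop:forms}
Let $(\tau,t,m)$ be admissible. For every sufficiently large $\lambda$, and every $\varepsilon>0$ which is sufficiently small depending on $\lambda$, there is a symplectic form $\Omega$ on $M_\ell$ such that
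\begin{enumerate}
\item $[\Omega]=\xi(\tau,t,m)+\lambda\gamma-\varepsilon\sum_rf_r$;
\item $\Omega$ is joined to a K\"ahler form by a path of symplectic forms;
\item $(M_\ell,\Omega)\times S^2(\mu)^{n-3}$ has Gromov width $t$ for all $n\geq3$ and $\mu\geq t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $C\times\CC\PP^1$ with $T^2(\tau)\times S^2(t)$, using the flat and round area forms. The half-sphere $\{\operatorname{Im}z>0\}$ is a disc of area $t/2$ which is disjoint from its image under $z\mapsto-z$. Place the $2\ell$ balls of Lemma \ref{lem:packing} over this half-sphere. Blow up these balls and their images under the involution. The result is a symplectic $4$-manifold $(X,\omega)$ with a symplectic involution having $8$ fixed points.

The quotient of $(X,\omega)\times S^2(\lambda)$ by the diagonal involution is an orbifold with $16$ singular points. For small $\varepsilon$ they have disjoint Darboux neighborhoods $B^6(2\varepsilon)/\pm1$. In each of these, remove $B^6(\varepsilon)/\pm1$ and collapse the Hopf circles of the boundary. This symplectic cut \cite{Lerman} replaces the singular point by a copy of $\CC\PP^2$ with normal bundle $\mathcal O(-2)$ and with lines of area $\varepsilon$. We obtain a closed symplectic $6$-manifold.

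To identify it with $M_\ell$, we deform the data of the construction. First shrink all the balls, including those of capacity $\varepsilon$. The free part of the quotient of $C\times\CC\PP^1$ is connected, so we can next move the small $4$-dimensional balls equivariantly until they are centered at the points blown up in $X_\ell$. Finally deform the invariant area forms on the two spheres so that they are flat near the relevant points, and make all the ball embeddings standard and holomorphic. For these last data, the symplectic blowups and cuts are the complex blowups and resolutions, equipped with K\"ahler forms (\cite{MP}, \cite[Section 7.1]{MSbook}).

The deformation gives smooth families of closed symplectic manifolds over an interval. Trivializing them identifies $X$ with $X_\ell$ and our $6$-manifold with $M_\ell$. It also joins $\omega$, and the form $\Omega$ just constructed, to K\"ahler forms. This proves (2). The classes $\alpha,\beta,e_i,\gamma,f_r$ are defined throughout the family and are locally constant, so (1) is the usual formula for the class of a blowup form.

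For (3), consider the morphism $M_\ell\to(C\times\CC\PP^1)/\pm1$ which forgets the coordinate $z$. Its general fiber is the image of $\{w\}\times\CC\PP^1\times\{u\}$, and has $\Omega$-area $t$. Apply Lemma \ref{lem:fiber} to the product of this morphism with the identity of $(\CC\PP^1)^{n-3}$. Theorem \ref{thm:gromov} then shows that the width is at most $t$.

For the opposite inequality, note that $\omega$ does not depend on $\lambda$ or $\varepsilon$. By Proposition \ref{prop:lower}, $B^6(t)\hookrightarrow(X,\omega)\times D(\lambda/4)$ once $\lambda$ is large. Choose a disc $D\subseteq S^2(\lambda)$ of area $\lambda/4$ whose closure lies in $\{\operatorname{Im}u>0\}$. Then $X\times D$ injects into the quotient, and for small $\varepsilon$ it misses the neighborhoods of the singular points. Hence $B^6(t)\hookrightarrow(M_\ell,\Omega)$. Since $B^{2n}(t)\subseteq B^6(t)\times D(t)^{n-3}$, the width is at least $t$.
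\end{proof}

\subsection{Diffeomorphisms moving the fiber class}

We use two classical results on $6$-manifolds.

\begin{theorem}[\cite{Jupp,Zhubr}]\label{thm:jupp}
Let $M,M'$ be closed, oriented, simply-connected smooth $6$-manifolds with torsion-free homology and $b_3(M)=b_3(M')$. Every isomorphism $H^2(M';\ZZ)\to H^2(M;\ZZ)$ preserving the cubic form, the linear form given by $p_1$, and the class $w_2$ is induced by an orientation-preserving diffeomorphism $M\to M'$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 9]{Wall}}]\label{thm:wall}
On a closed oriented $6$-manifold with torsion-free homology, two almost complex structures inducing the given orientation are homotopic if they have the same first Chern class.
\end{theorem}

The space of nondegenerate $2$-forms is homotopy equivalent to the space of almost complex structures, so Theorem \ref{thm:wall} also applies to nondegenerate $2$-forms.

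For $\nu\in\ZZ^\ell$ put $e_\nu=\sum\nu_ie_i$, and define the Eichler transvection
\[g_\nu(\xi)=\xi-(\xi\cdot\beta)\,e_\nu+(\xi\cdot e_\nu)\,\beta-\tfrac12\,e_\nu^2\,(\xi\cdot\beta)\,\beta\qquad(\xi\in W).\]
Since $\beta^2=\beta\cdot e_\nu=0$, this is an isometry of $W$ with inverse $g_{-\nu}$. Extend it to $H^2(M_\ell;\QQ)$ by fixing $\gamma$ and the $f_r$. For a vector in $\RR^\ell$, write $s(\,\cdot\,)$ for the sum of its coordinates and $|\cdot|$ for its Euclidean norm. Direct substitution, together with (\ref{eq:c1}), gives
\begin{align}
g_\nu\,\xi(\tau,t,m)&=\xi\Big(\tau,\ t+\tfrac2\tau\big(|m+\tau\nu|^2-|m|^2\big),\ m+\tau\nu\Big),\label{eq:move}\\
g_\nu\,c_1(M_\ell)&=c_1(M_\ell)+4s(\nu)\beta.\label{eq:movec1}
\end{align}
Thus $g_\nu$ changes the fiber area $t$ in general, while it fixes $c_1$ whenever $s(\nu)=0$.

\begin{proposition}\label{prop:diffeo}
There is an integer $d\geq1$ such that, for each $\nu\in d\ZZ^\ell$, the map $g_\nu$ is induced by an orientation-preserving diffeomorphism $\Phi_\nu$ of $M_\ell$.
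\end{proposition}

\begin{proof}
By (\ref{eq:cubic}), $g_\nu$ preserves the cubic form. The image of $g_\nu-\mathrm{id}$ lies in $W$, so $g_\nu$ preserves $p_1$ by (\ref{eq:p1}). In a basis of $H^2(M_\ell;\ZZ)$, the entries of $g_\nu-\mathrm{id}$ are rational polynomials in $\nu$ without constant term. Choose $d$ so that all of them take even integer values on $d\ZZ^\ell$. For $\nu\in d\ZZ^\ell$, both $g_\nu$ and $g_{-\nu}$ then preserve $H^2(M_\ell;\ZZ)$ and reduce to the identity modulo $2$. In particular they fix $w_2$. Lemma \ref{lem:topology} and Theorem \ref{thm:jupp} finish the proof.
\end{proof}

\section{Proofs of the theorems}

The results of Section \ref{sec:six} reduce the first two theorems to choosing points in a translate of a lattice.

\begin{proposition}\label{prop:lattice}
Let $n\geq3$, $v>0$ and $h>0$. Suppose that $y_1,\dots,y_N\in\RR_{>0}^\ell$ satisfy
\[y_j-y_1\in h\ZZ^\ell,\qquad h\,s(y_j)<v\qquad(1\leq j\leq N).\]
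Then $M_\ell\times(S^2)^{n-3}$ admits cohomologous, deformation equivalent symplectic forms $\Omega_1,\dots,\Omega_N$ with
\[w_G(\Omega_j)=v+|y_j|^2.\]
If $s(y_1)=\dots=s(y_N)$, these forms are also homotopic.
\end{proposition}

\begin{proof}
With $d$ as in Proposition \ref{prop:diffeo}, set
\[\tau=\frac{h^2}{2d^2},\qquad m^j=\frac{h}{2d}\,y_j,\qquad t_j=v+|y_j|^2=v+\frac2\tau|m^j|^2.\]
The triple $(\tau,t_j,m^j)$ is admissible exactly when $2s(m^j)<v$, and this holds because $2s(m^j)\leq h\,s(y_j)$. Moreover,
\[\nu^j:=\frac{m^j-m^1}{\tau}=\frac dh\,(y_j-y_1)\in d\ZZ^\ell.\]
By (\ref{eq:move}), $g_{-\nu^j}$ takes $\xi(\tau,t_j,m^j)$ to $\xi(\tau,t_1,m^1)$.

Choose one large $\lambda$, and then one small $\varepsilon$, for which Proposition \ref{prop:forms} applies to all $N$ triples. Call the resulting forms $\widehat\Omega_j$, and put $\Omega_j=\Phi_{-\nu^j}^*\widehat\Omega_j$. Every $\Omega_j$ has class
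\[\xi(\tau,t_1,m^1)+\lambda\gamma-\varepsilon\sum_rf_r,\]
and $w_G(\Omega_j)=w_G(\widehat\Omega_j)=t_j$. The K\"ahler forms on $M_\ell$ make up a convex set, so by Proposition \ref{prop:forms}(2) the $\Omega_j$ are deformation equivalent. By (\ref{eq:movec1}),
\[c_1(\Omega_j)=c_1(M_\ell)-4s(\nu^j)\beta.\]
If the sums $s(y_j)$ are equal, then $s(\nu^j)=0$ for all $j$, and the forms are homotopic by Theorem \ref{thm:wall}.

For $n>3$, take the product of each $\Omega_j$ with $S^2(\mu)^{n-3}$, where $\mu=\max t_j$. The widths are unchanged by Proposition \ref{prop:forms}(3), and the other properties pass to products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell\geq N$ with $\ell>\max w_j/\min w_j$; in particular $\ell\geq2$. Choose $v>0$ so small that the numbers $\rho_j=w_j-v$ are positive and $\max\rho_j<\ell\min\rho_j$. Then there is $a>0$ with $a^2/\ell<\rho_j<a^2$ for all $j$. Define $b_j\in(0,a)$ by
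\[\rho_j=\frac{a^2}{\ell}+\Big(1-\frac1\ell\Big)b_j^2.\]
Let $\mathbf u_1,\dots,\mathbf u_\ell$ be the standard basis of $\RR^\ell$, let $\mathbf 1$ be their sum, and put
\begin{equation}\label{eq:y0}
y_j^0=b_j\mathbf u_j+\frac{a-b_j}{\ell}\,\mathbf 1.
\end{equation}
These vectors have positive coordinates, $s(y_j^0)=a$ and $|y_j^0|^2=\rho_j$.

They are also linearly independent. Suppose that $\sum c_jy_j^0=0$, and put $q=\sum c_j(a-b_j)/\ell$. The $j$-th coordinate of the relation gives $c_j=-q/b_j$. Hence
\[q\Big(1+\sum_j\frac{a-b_j}{\ell b_j}\Big)=0,\]
so $q=0$ and every $c_j$ vanishes.

Put $z_j^0=y_j^0-y_1^0\in\ker s$, and consider the equations
\[|y+z_j|^2=\rho_j\qquad(1\leq j\leq N)\]
in the unknown $y\in\RR^\ell$, with $z_1=0$ and parameters $z_2,\dots,z_N$. They hold at $y=y_1^0$, $z_j=z_j^0$. There the derivative with respect to $y$ has rows $2y_j^0$, so it is surjective. By the implicit function theorem, for all $z_j$ near $z_j^0$ there is a solution $y$, and it can be chosen to tend to $y_1^0$ as $z_j\to z_j^0$.

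As $h\to0$, we can choose $z_j\in h\ZZ^\ell\cap\ker s$ tending to $z_j^0$. For small $h$ the vectors $y_j=y+z_j$ then have positive coordinates and equal coordinate sums, and they satisfy $h\,s(y_j)<v$. Proposition \ref{prop:lattice} gives forms with all the required properties, of widths $v+\rho_j=w_j$. The manifold is simply-connected by Lemma \ref{lem:topology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
For (1), choose $v,a,b_j$ as in the previous proof, and define $y_j^0$ by (\ref{eq:y0}) with $\mathbf u_1$ in place of $\mathbf u_j$. This does not require $N\leq\ell$. For small $h$ take $y_j=y_1^0+z_j$, where $z_1=0$ and $z_j\in h\ZZ^\ell\cap\ker s$ is close to $y_j^0-y_1^0$. Then $|y_j|^2$ is within $\delta$ of $w_j-v$, and Proposition \ref{prop:lattice} applies.

For (2), take $\ell=1$ and $0<v<\min w_j$. For small $h$, choose $y_j\in h\ZZ$ close to $\sqrt{w_j-v}$ and apply Proposition \ref{prop:lattice} again.
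\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The plan is that of \cite{Ning}, with Lemma \ref{lem:flat} supplying the lower bound. We use the following fact, recalled in \cite[Section 2.4]{Ning}. A rational or ruled symplectic $4$-manifold has a uniruled class, and this class remains uniruled in the product with $S^2(\lambda)$. By Theorem \ref{thm:gromov}, the width of that product is therefore bounded independently of $\lambda$.

We first treat $k=10$. The $0$-surgery on the trefoil is the mapping torus of a linear automorphism of $T^2$ of order six. Its product with $S^1$ is a flat $T^2$-bundle over $T^2$, with a symplectic section through the origin of the fiber. Form the symplectic sum \cite{Gompf} of this bundle with the rational elliptic surface $E(1)$, along the section and a regular fiber of equal area. The result is a knot surgery manifold, homeomorphic to $E(1)$ by \cite{FS}. Deleting a small invariant closed disc from each fiber of the bundle leaves a flat $S$-bundle $P$ over $T^2$, where $S$ is a punctured torus, and the sum can be performed away from $P$. Blow up a small ball outside the closure of $P$, and call the result $(X',\omega')$.

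Given $c>0$, Theorem \ref{thm:guth} and then Lemma \ref{lem:flat} provide $\mu$ and $\lambda$ with
\[B^6(c)\subseteq B^4(c)\times D(c)\hookrightarrow S\times D(\mu)\times D(c)\subseteq S\times B^4(\mu+c)\hookrightarrow P\times D(\lambda).\]
Hence
\begin{equation}\label{eq:infinite}
w_G\big((X',\omega')\times S^2(\lambda)\big)\to\infty\qquad\text{as }\lambda\to\infty.
\end{equation}
In particular $(X',\omega')$ is neither rational nor ruled. By the theorem of Liu and Ohta-Ono \cite{Liu,OO}, its canonical class $K'$ satisfies $K'\cdot[\omega']\geq0$.

Let $X=\CC\PP^2\#10\overline{\CC\PP^2}$, with its standard canonical class $K$. Both $K$ and $K'$ are characteristic of square $-1$. Their orthogonal complements are therefore even unimodular lattices of signature $(1,9)$, and any two such lattices are isometric. So there is an isometry $\phi:H^2(X';\ZZ)\to H^2(X;\ZZ)$ with $\phi(K')=K$. The isometry which fixes $K$ and equals $-1$ on $K^\perp$ exchanges the two components of the positive cone. Composing with it if necessary, we may assume that $b=\phi[\omega']$ lies in the forward component.

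By Li-Liu's theorem \cite{LiLiu}, a forward class of positive square on $X$ is represented by a symplectic form with canonical class $K$ if and only if it is positive on every class $E$ which is represented by a smooth $(-1)$-sphere and satisfies $K\cdot E=-1$. For such $E$ we have $(E-K)^2=0$. A small blowup form of $\CC\PP^2$ is positive on both $E$ and $-K$, so $E-K$ lies in the closure of the forward component. The light cone lemma now gives
\[b\cdot E>b\cdot K=K'\cdot[\omega']\geq0.\]
Thus $b=[\omega]$ for a symplectic form $\omega$ on $X$ with canonical class $K$.

For $k>10$, blow up $k-10$ further small balls of the same capacities in $X$ and in $X'$, avoiding $P$. Extend $\phi$ by matching the new exceptional classes. It still takes $[\omega']$ to $[\omega]$ and $K'$ to $K$, and (\ref{eq:infinite}) still holds.

Extend $\phi$ by the identity on $H^2(S^2;\ZZ)$. The resulting isomorphism preserves the cubic form, $p_1$ and $c_1$, hence also $w_2$. By Theorem \ref{thm:jupp} it is induced by an orientation-preserving diffeomorphism $\Phi:X\times S^2\to X'\times S^2$. Let $\sigma_\lambda$ be an area form on $S^2$ of area $\lambda$, and put
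\[\Omega=\omega\oplus\sigma_\lambda,\qquad\Omega'=\Phi^*(\omega'\oplus\sigma_\lambda).\]
These forms are cohomologous and have the same first Chern class, so they are homotopic by Theorem \ref{thm:wall}. As $\lambda\to\infty$, the width of $\Omega$ stays bounded because $X$ is rational, while the width of $\Omega'$ tends to infinity by (\ref{eq:infinite}).
\end{proof}

\end{document}
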